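\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}

\title{Double solids, tangent lines and non-rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iliev, Katzarkov and Przyjalkowski constructed a sextic double solid with $35$ nodes whose resolution has $2$-torsion in $H^3$, and which is therefore not rational. We give a short topological proof of their theorem. The torsion class is the Euler class of the $\PP^1$-bundle of lines on a family of quadric surfaces. It has order two because a ruling of a quadric is a conic in the Grassmannian. The one substantial step is a Lefschetz property of the variety of lines, which we prove by looking at the tangent lines. The proof uses no Brauer groups, rational sections or Hodge theory.
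\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorem of Iliev, Katzarkov and Przyjalkowski \cite[Proposition 3.1 and Theorem 3.3]{IKP}. Their sextic double solid $X$ has $35$ nodes and parametrizes the rulings of a family of quadric surfaces over $\PP^3$. The lines on these quadrics form a $\PP^1$-bundle over the smooth part of $X$. The theorem says that this bundle defines a non-zero $2$-torsion class in $H^3(\widetilde X,\ZZ)$, where $\widetilde X$ is the blowup of the nodes.

The proof in \cite{IKP} follows Gross \cite{AMG}, and the shortest version of this argument known to us is Beauville's \cite{B16}. It shows first that the bundle is non-trivial in the Brauer group, and then that the Brauer group embeds in $H^3$.

We compute the order of the topological class directly. By the Gysin sequence, this order is the least positive degree on a fibre of a class in $H^2$ of the total space. We show that all such classes come from the ambient Grassmann bundle. There the fibres are conics, so the order is two. The tool for this is the Andreotti--Frankel theorem on smooth affine varieties, which also underlies the Lefschetz theorem used in \cite{IKP}.

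The paper is arranged as follows. Section~\ref{s:prelim} collects standard facts about quadric bundles and about cohomology. Section~\ref{s:sextic} discusses earlier work and proves the theorem; the new argument is in \S\ref{ss:proof}. Section~\ref{s:AM} applies the same proof to the Artin--Mumford quartic double solid and to a double quadric.

\medskip

Varieties are complex and carry the classical topology. Homology and cohomology have coefficients in $\ZZ$, and $H^*_c$ denotes cohomology with compact supports. The projectivization $\PP(E)$ parametrizes one-dimensional subspaces of $E$.

\section{Determinantal double solids and sphere bundles}\label{s:prelim}

\subsection{The Artin--Mumford criterion}

Non-rationality will follow from the usual criterion.

\begin{lemma}[{\cite[Proposition 1]{AM}}]\label{criterion}
The group $\Tors H^3(Y)$ is a birational invariant of smooth projective varieties $Y$. Hence it vanishes when $Y$ is rational.
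\end{lemma}

\subsection{Quadric bundles and their lines}\label{ss:quadrics}

Let $B$ be a smooth simply connected projective threefold, with a vector bundle $E$ of rank $4$ and a line bundle $L$. Let $q$ be a general element of a space of sections that generates $\Sym^2E^*\otimes L$. It defines quadrics $Q_x\subset\PP(E_x)$ for $x\in B$. Put
$$
S=\{\det q=0\},\qquad \delta=\{x\in B:\operatorname{rank}q_x\le 2\}.
$$
Let $X\to B$ be the double covering $w^2=\det q$.

Let $G=\Gr(2,E)$ be the variety of pairs $(x,l)$, where $l$ is a line in $\PP(E_x)$. It is smooth and projective of dimension $7$. Put
$$
\cP=\{(x,l)\in G: l\subset Q_x\},
$$
and write $X_0$ and $\cP_0$ for the parts of $X$ and $\cP$ over $B-\delta$. The following lemma is classical; we include a proof for completeness.

\begin{lemma}\label{classical}
\leavevmode

\textup{(a)} The set $\delta$ is finite and is the singular locus of $S$. All singular points of $S$ and of $X$ are nodes, and $X_0$ is the smooth part of $X$.

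\textup{(b)} The variety $\cP$ is smooth of dimension $4$, and $\cP-\cP_0$ is a finite union of planes.

\textup{(c)} There is a $\PP^1$-bundle $f\colon\cP_0\to X_0$ whose fibres are the rulings of the quadrics $Q_x$.
\end{lemma}

\begin{proof}
We use Bertini's theorem in the following form. If a space of sections generates a vector bundle on a smooth variety, its general element is transverse to any given smooth locally closed subvariety of the total space.

(a) Forms of corank $k$ make up a smooth locus of codimension $k(k+1)/2$. So $S-\delta$ is smooth, $\delta$ is finite and reduced, and $q$ has rank exactly $2$ on $\delta$. Near a point of $\delta$, split off a non-degenerate summand of rank $2$. By transversality the entries $a,b,c$ of the remaining symmetric $2\times2$ block are local coordinates. Thus $S$ is locally $ac=b^2$, and $X$ is locally $w^2=ac-b^2$.

(b) Let $U$ be the tautological subbundle on $G$. Then $\cP$ is the zero locus of $q|_U$, a section of the rank $3$ bundle $\Sym^2U^*\otimes L$. This bundle is generated by our space of forms, so Bertini's theorem applies. For $x\in\delta$ the quadric $Q_x$ is a pair of planes, and its lines form the two dual planes.

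(c) Near a point of $B-\delta$ there is a holomorphic frame in which $q=z_1z_2-z_3^2+sz_4^2$, where $s$ is a local equation of $S$. If $w^2=s$, then
$$
q=\det M,\qquad M=\begin{pmatrix}z_1&z_3+wz_4\\ z_3-wz_4&z_2\end{pmatrix}.
$$
The lines $\{z:Mv=0\}$, $v\in\PP^1$, form a ruling of $Q_x$. For $w\ne0$ the root $-w$ gives the other ruling, and for $w=0$ we get all lines of the cone $Q_x$. This identifies $\cP_0$ locally with $\{w^2=s\}\times\PP^1$. Hence $\cP_0$ is a $\PP^1$-bundle over the space of rulings, which is a double covering of $B-\delta$ branched along $S-\delta$. Since $B-\delta$ is simply connected, $X_0$ is the only such covering.
\end{proof}

By the formula of Harris and Tu \cite{HT}, a corank two locus of the expected codimension three has class $4(c_1c_2-c_3)$, where the $c_i$ are the formal Chern classes of $E^*\otimes L^{1/2}$. Thus
\begin{equation}\label{count}
[S]=2c_1,\qquad \#\delta=\deg 4(c_1c_2-c_3).
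\end{equation}
We write $\widetilde X$ for the blowup of $X$ at its nodes. It is smooth and projective, and $D=\widetilde X-X_0$ is a disjoint union of copies of $\PP^1\times\PP^1$.

\subsection{Affine varieties and Gysin sequences}

The Andreotti--Frankel theorem says that a smooth affine variety $A$ of dimension $n$ has the homotopy type of a CW complex of real dimension at most $n$; see \cite{AF} or \cite[Theorem 7.2]{Mi}. Since $H^k_c(A)\cong H_{2n-k}(A)$, it gives
\begin{equation}\label{affine}
H^k_c(A)=0\ \text{ for } k<n,\qquad H^n_c(A)\ \text{ is torsion-free}.
\end{equation}
For a closed subvariety $Y'\subset Y$ there is an exact sequence
\begin{equation}\label{pair}
H^k_c(Y-Y')\to H^k_c(Y)\to H^k_c(Y')\to H^{k+1}_c(Y-Y').
\end{equation}
So if $Y-Y'$ is smooth and affine of dimension $n$, then $H^k_c(Y)\cong H^k_c(Y')$ for $k\le n-2$.

Finally, $f\colon\cP_0\to X_0$ is an oriented $2$-sphere bundle over a connected base. It has an Euler class $e\in H^3(X_0)$ and a Gysin sequence
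\begin{equation}\label{gysin}
H^2(\cP_0)\xrightarrow{\ \deg\ }\ZZ\xrightarrow{\ 1\mapsto e\ }H^3(X_0)\xrightarrow{\ f^*\ }H^3(\cP_0),
\end{equation}
in which $\deg$ is the degree on a fibre.

\section{The determinantal sextic double solid and its $2$-torsion}\label{s:sextic}

\subsection{Earlier proofs}

The argument of \cite{AMG} and \cite{IKP}, used in \cite{B16} for a sextic with $31$ nodes, has four steps.
\begin{enumerate}
\item The Lefschetz theorem and a parity count show that the quadric bundle has no rational section.
\item Intersecting lines of opposite rulings shows that $f$ has none either.
\item Therefore $f$ has a non-zero class in the Brauer group.
\item This class survives in $H^3$. Here one needs $H^2(\widetilde X,\cO_{\widetilde X})=0$, the resulting algebraicity of $H^2(\widetilde X)$, and the comparison of \'etale with singular cohomology.
\end{enumerate}
We replace these four steps by Lemma~\ref{lefschetz} and the sequence \eqref{gysin}. We keep the bundle $f$ and the idea of a parity obstruction, and we pass from $X_0$ to $\widetilde X$ as in \cite{B16}.

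Beauville \cite[\S9]{B83} applied the Gysin sequence of $f$ to the Artin--Mumford threefold; see also \cite[\S4.3]{IKP}. That argument rests on a description of $\cP$ special to the quartic case, as the blowup of $\Gr(2,4)$ along an Enriques surface. Related arguments with $\PP^1$-bundles over double symmetroids appear in \cite{HoT} and in Koll\'ar's appendix to \cite{OR}. The idea of controlling a zero locus in a Grassmann bundle by comparing its complement with affine varieties comes from Fulton and Lazarsfeld \cite{FL}, and from Tu \cite{Tu} for quadratic forms. We have not seen the tangent line argument of Lemma~\ref{lefschetz} elsewhere.

There are other routes to torsion on determinantal double coverings. Endrass \cite{En} and Kuznetsova \cite{Ku} use even sets of nodes and compute the defect. Katz and Schimannek \cite{KS} use conifold transitions. Ottem and Rennemo \cite{OR} use equivariant cohomology and the Lefschetz theorem of Goresky and MacPherson. None of these results is used below.

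\subsection{The sextic double solid}

We recall the construction of \cite{IKP}. In $\PP^3\times\PP^4$ take a general divisor $Z$ of bidegree $(1,1)$ and a general divisor $F=\{q(x;y)=0\}$ of bidegree $(1,2)$. Put $W=Z\cap F$. In suitable coordinates $Z$ is given by $x_0y_0+\dots+x_3y_3=0$. So $Z=\PP(E)$, where
$$
0\to E\to\cO_{\PP^3}^{\oplus5}\to\cO_{\PP^3}(1)\to0 .
$$
The forms of bidegree $(1,2)$ generate $\Sym^2E^*\otimes\cO(1)$. We are therefore in the setting of \S\ref{ss:quadrics} with $B=\PP^3$ and $L=\cO(1)$, and the $Q_x$ are the fibres of $W\to\PP^3$.

\begin{theorem}[Iliev--Katzarkov--Przyjalkowski]\label{main}
\leavevmode

\textup{(1)} The discriminant $S$ of $W\to\PP^3$ is a sextic surface with $35$ nodes and no other singularities.

\textup{(2)} The class $e$ of the $\PP^1$-bundle $\cP_0\to X_0$ is the restriction of an element of order exactly two in $H^3(\widetilde X)$. In particular the sextic double solid $X$ is not rational.
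\end{theorem}

\subsection{Proof of Theorem \ref{main}}\label{ss:proof}

Let $h$ be the hyperplane class of $\PP^3$. Then
$$
c(E^*\otimes L^{1/2})=\frac{(1+h/2)^5}{1-h/2}=1+3h+4h^2+\tfrac{13}{4}h^3 .
$$
Part (1) follows from Lemma~\ref{classical}(a) and \eqref{count}, as in \cite{IKP}. Part (2) rests on the following lemma.

\begin{lemma}\label{lefschetz}
The restriction $H^2(G)\to H^2(\cP)$ is surjective.
\end{lemma}

\begin{proof}
Put $N=G-\cP$. By \eqref{pair} it suffices to show that $H^3_c(N)=0$. Consider the variety of lines with a marked point off the quadric,
$$
T=\{(x,l,y):(x,l)\in G,\ y\in l,\ y\notin Q_x\}.
$$
Let $N'\subset N$ and $T'\subset T$ be the closed subsets where $l$ is tangent to $Q_x$. They are cut out by the discriminant $\Delta$ of the binary form $q_x|_l$, which is a section of $\cO(2,2)$ on $G\subset\PP^3\times\Gr(2,5)$. Recall that a section of an ample line bundle on a projective variety has affine non-vanishing locus. We make four observations.

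\smallskip
(i) $N-N'=\{\Delta\ne0\}\subset G$ is smooth and affine of dimension $7$.

(ii) $T'\to N'$ is an $\Aff^1$-bundle: the fibre is the line $l$ minus its point of tangency.

(iii) $T-T'$ is smooth and affine of dimension $8$. Indeed, it is the locus $\Delta\cdot q(x;y)\neq0$ in the smooth projective variety of all $(x,l,y)$ with $(x,l)\in G$ and $y\in l$, and $\Delta\cdot q$ is a section of the ample bundle $\cO(3,2,2)$.

(iv) Forgetting $l$ makes $T$ the $\PP^2$-bundle $\PP(E/\langle y\rangle)$ over $Z-W$, and $Z-W$ is smooth and affine of dimension $6$.

\smallskip
For $k\le4$ these observations give, in order, the isomorphisms
\begin{equation}\label{chain}
H^k_c(N)\cong H^k_c(N')\cong H^{k+2}_c(T')\cong H^{k+2}_c(T)\cong H^{k+2}_c(Z-W).
\end{equation}
The first and third follow from \eqref{affine} and \eqref{pair}. The second is the Thom isomorphism. The fourth is the projective bundle formula, whose other summands $H^k_c(Z-W)$ and $H^{k-2}_c(Z-W)$ vanish by \eqref{affine}. Taking $k=3$, we get $H^3_c(N)\cong H^5_c(Z-W)=0$.
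\end{proof}

By Lemma~\ref{classical}(b), the complement of $\cP_0$ in the smooth variety $\cP$ has complex codimension two. So $H^2(\cP)=H^2(\cP_0)$. The group $H^2(G)$ is generated by $h$ and the Pl\"ucker class $g$, and by Lemma~\ref{lefschetz} these two classes generate $H^2(\cP_0)$.

On a fibre of $f$ the class $h$ has degree $0$. The class $g$ has degree $2$, because a general line in $\PP(E_x)$ meets $Q_x$ in two points and so meets two lines of a given ruling. Thus the image of $\deg$ in \eqref{gysin} is $2\ZZ$, and \emph{$e$ has order exactly two}.

It remains to extend $e$ over the exceptional divisor $D$. There is an exact sequence
$$
H^1(D)\to H^3(\widetilde X)\to H^3(X_0)\to H^2(D).
$$
Its first term is zero and its last term is torsion-free. So restriction is an isomorphism
\begin{equation}\label{extend}
\Tors H^3(\widetilde X)\cong\Tors H^3(X_0).
\end{equation}
Hence $e$ comes from an element of order two in $H^3(\widetilde X)$, and $X$ is not rational by Lemma~\ref{criterion}. This proves Theorem~\ref{main}. \qed

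\begin{remark}
In \cite{IKP} the class of $\cP_0$ is defined as the image $\beta\in H^3(X_0)$ of its Brauer class. This is a $2$-torsion element, and it vanishes exactly when $\cP_0$ is the projectivization of a topological vector bundle \cite[\S1]{Gr}. Such a vector bundle would give a class of degree $1$ on the fibres, and so would a rational section of $f$. We have shown that all degrees are even. Hence $f$ has no rational section, $\beta\ne0$, and $\beta$ extends to $\widetilde X$ by \eqref{extend}. This is the form in which \cite[Lemma 3.2 and Theorem 3.3]{IKP} are stated.
\end{remark}

\begin{remark}
The group written $H^3(X,\ZZ)$ in \cite[Proposition 3.1]{IKP} must be read as $H^3(\widetilde X,\ZZ)$, as it is in the proof given there. Up to homotopy, the nodal variety $X$ is obtained from a smooth sextic double solid by attaching $4$-cells along the vanishing spheres. This does not change $H_2$, which is $\ZZ$ for a smooth double solid \cite{Cl}. So $H^3(X)$ itself has no torsion.
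\end{remark}

\subsection{The whole torsion group}

The case $k=4$ of \eqref{chain} was not needed above. It shows that there is no further torsion, so that in particular $\beta=e$. For general symmetric matrices of forms, compare \cite{Ku} and \cite{KS}.

\begin{proposition}\label{exact}
One has $\Tors H^3(\widetilde X)\cong\ZZ/2$.
\end{proposition}

\begin{proof}
Since $H^3(G)=0$, the group $H^3(\cP)$ embeds in $H^4_c(N)\cong H^6_c(Z-W)$. The latter is torsion-free by \eqref{affine}. For the union of planes $\Sigma=\cP-\cP_0$, duality on the smooth fourfold $\cP$ gives an exact sequence
$$
0=H_5(\Sigma)\to H^3(\cP)\to H^3(\cP_0)\to H_4(\Sigma),
$$
whose last term is free. So $H^3(\cP_0)$ is torsion-free. By \eqref{gysin} the class $e$ generates $\Tors H^3(X_0)$, and we conclude by \eqref{extend}.
\end{proof}

\section{The Artin--Mumford double solid and a double quadric}\label{s:AM}

The same proof covers the two other examples of \cite[\S4]{IKP}. The first is due to Artin and Mumford \cite{AM}, and the second is attributed in \cite{IKP} to Shramov.

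\begin{proposition}
Let $B$ be $\PP^3$ or a smooth quadric threefold. Let $W\subset B\times\PP^3$ be a general divisor of bidegree $(1,2)$, and let $X\to B$ be the double covering branched along the discriminant of $W\to B$. Then the discriminant lies in $|\cO_B(4)|$ and has $10$ or $20$ nodes respectively, and $\Tors H^3(\widetilde X)\cong\ZZ/2$. In particular $X$ is not rational.
\end{proposition}

\begin{proof}
Apply \S\ref{ss:quadrics} with $E=\cO_B^{\oplus4}$ and $L=\cO_B(1)$, and put $h=c_1(L)$. Then $c(E^*\otimes L^{1/2})=(1+h/2)^4$, so \eqref{count} gives $[S]=4h$ and $\#\delta=10\deg B$.

Now $Z=B\times\PP^3$ and $G=B\times\Gr(2,4)$. Observations (i)--(iv) hold with the same degrees and dimensions. Moreover $H^2(G)$ is generated by $h$ and $g$, and $H^3(G)=0$. The proofs of Theorem~\ref{main}(2) and Proposition~\ref{exact} therefore apply without change.
\end{proof}

\end{document}
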